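\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=0.9in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\def\IN{{\mathbb N}}
\def\IR{{\mathbb R}}
\def\IZ{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\U{{\mathcal U}}
\def\e{\varepsilon}
\def\sd{\mathbin{\triangle}}
\def\diam{\operatorname{diam}}
\def\Lip{\operatorname{Lip}}
\def\Nag{\operatorname{Nagata}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the norm and the existence of linear operators extending functions and (pseudo)metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{54C20, 54E35, 46B85, 54F45}

\begin{abstract}
We determine, up to an absolute factor, the least possible norm of a linear operator extending Lipschitz functions, or Lipschitz pseudometrics, from a set of Nagata dimension at most $n$ with constant $c\ge3$. In the worst case it is $c\log(n+2)$. The lower bound holds already for nonlinear extension of maps into subspaces of $\ell_1$, so the Lipschitz extension theorem of Lang and Schlichenmaier, in Basso's quantitative form for Banach targets, is sharp in both parameters. We also give a compact pair that admits a regular operator extending continuous functions but no bounded linear operator extending continuous pseudometrics.
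\end{abstract}

\maketitle

Let $X$ be a closed subset of a metrizable space $Y$. By Dugundji's theorem \cite{Du}, continuous functions can be extended from $X$ to $Y$ by a regular operator, that is, a positive linear operator preserving constants. Bessaga \cite{Be} asked for a similar operator on metrics. His problem was solved by Banakh \cite{Ba2} and Pikhurko \cite{Pi}; see also \cite{BaBe}. Banakh obtained regular operators extending pseudometrics whenever $Y$ is stratifiable \cite{Ba2} or $X$ is a Dugundji compactum \cite{Ba1}, which are the two main settings of the theorem for functions.

These results suggest two questions. What does linearity cost if the operator has to preserve the Lipschitz condition? And can pseudometrics be extended linearly whenever functions can?

In the Lipschitz category linear extension may be impossible, both for functions \cite{Li,BB} and for pseudometrics \cite{RZ}. Dugundji's method of covers does work if $X$ has covers of bounded order at all scales. Following \cite{Bas}, we say that $X$ satisfies $\Nag(n,c)$ if for every $s>0$ it has a cover by sets of diameter at most $cs$ such that each set of diameter less than $s$ meets at most $n+1$ members of the cover. This condition, with suitable $n$ and $c$, holds for doubling spaces, trees and Euclidean buildings of finite rank, among others.

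Lang and Schlichenmaier \cite{LS} proved that Banach-valued Lipschitz maps extend from such a set $X$ to every larger metric space, with a loss depending only on $n$ and $c$. Naor and Silberman \cite{NS}, using the method of Lee and Naor \cite{LN}, bounded the loss by $O(cn^3)$ and so confirmed a conjecture of A.~and Yu.~Brudnyi. Basso \cite{Bas} lowered the bound to $1000(c+1)\log_2(n+2)$. In the other direction, for fixed $c$ the best lower bound we know in the literature has order $\sqrt{\log n}$. It comes from the $n$-point examples of Naor and Rabani \cite{NR}.

Our main result, Theorem~\ref{t:main}, closes this gap. For all $n\ge0$ and $c\ge3$ the optimal loss has order
$$c\log(n+2),$$
and the order is the same for Banach-valued maps, for linear operators extending real functions, and for linear operators extending pseudometrics. The new part is the lower bound. We stress what it does not give. Our examples have cardinality at least doubly exponential in $c\log(n+2)$, so they say nothing new about the optimal loss for $n$-point or doubling sets. We have not been able to settle those problems.

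The lower bound rests on the following idea. We attach a lamp to every vertex of a product of expanders taken at geometrically growing scales. Switching the lamp at one's own position is free, so any extension has to average over the two states of that lamp. The norm of the target makes it expensive to change the set of averaged lamps. Expansion then forces the averaging to spread from each scale to the next, until it carries the extension too far from the original map.

Several ingredients are borrowed. Attaching the points of $X$ by long edges to an expander is the device of \cite{NR}, and averaging an extension over a group goes back to Lindenstrauss \cite{Li}. Schwartz and Tur \cite{ST} combined expanders at two scales in a lower bound for the $0$-extension problem. That subspaces of $\ell_1$ can be bad targets for extension was shown by Mendel and Naor \cite{MN}, following Kalton.

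The second question has a negative answer (Theorem~\ref{t:beta}). Functions extend from $\beta\IN$ to its symmetric square by a regular operator, and pseudometrics extend by no bounded linear operator.

\section{The lamplighter construction}

We use the following standard fact on expanders \cite{HLW}. There is an absolute constant $C_0\ge1$ such that for every even $N\ge4$ some $3$-regular graph $Q$ on $N$ vertices has diameter at most $C_0\log_2N$ and satisfies
\begin{equation}\label{e:exp}
\frac1{N^2}\sum_{q,q'\in Q}|\varphi(q)-\varphi(q')|\le C_0\cdot\frac2{3N}\sum_{\text{edges }qq'}|\varphi(q)-\varphi(q')|
\end{equation}
for all $\varphi:Q\to\IR$. (For indicators this is edge expansion, and the general case follows by integrating over level sets.) Summing over coordinates, we may replace $|\cdot|$ in \eqref{e:exp} by any \emph{$\ell_1$-seminorm} on a finite-dimensional space, by which we mean a finite sum of absolute values of linear functionals. A ball of integer radius $r$ in $Q$ has at most $\min\{3\cdot2^r,4^r\}$ vertices.

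Fix such a graph $Q$. Put $D=\log_2N$ and let $m\ge1$ be the integer with $D\le2^m<2D$. Let $\Gamma$ be the metric graph obtained from $Q$ by making each edge a segment of length one, and let $d_\Gamma$ be its path metric. For $t\in\Gamma$ let $v(t)$ be a nearest vertex. We give $\Gamma$ the normalized length measure. Since $Q$ is regular, $v(t)$ is uniformly distributed on $Q$ when $t$ is random.

\begin{lemma}\label{l:poincare}
Let $\varphi$ be a Lipschitz map from $\Gamma$ into a finite-dimensional space with an $\ell_1$-seminorm $\|\cdot\|$. If $t,t'\in\Gamma$ are independent random points, then
$$\E\|\varphi(t)-\varphi(t')\|\le(C_0+2)\,\E\|\varphi'(t)\|.$$
\end{lemma}

\begin{proof}
The values of $\varphi$ at two points of an edge $e$ differ by at most $\int_e\|\varphi'\|$. Hence $\E\|\varphi(t)-\varphi(v(t))\|\le\E\|\varphi'\|$, and \eqref{e:exp} gives $\E\|\varphi(v(t))-\varphi(v(t'))\|\le C_0\E\|\varphi'\|$. Now apply the triangle inequality.
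\end{proof}

Consider the product $B=\Gamma^m$ with the metric
$$d_B(b,b')=\max_{1\le k\le m}2^kd_\Gamma(b_k,b'_k),$$
and its finite subset $V=Q^m$. Write $v(b)=(v(b_1),\dots,v(b_m))\in V$. We think of a lamp placed at each $z\in V$, and define the cost of switching it from the position $b\in B$ by
$$\kappa(b,z)=\max_{1\le k\le m}2^k\bigl(d_\Gamma(b_k,z_k)-\tfrac12\bigr)_+.$$
This function is $1$-Lipschitz in $b$, and $\kappa(b,v(b))=0$.

Let $H$ be the group of all subsets of $V$ under the symmetric difference $\sd$. For points of $H\times B$ put
$$\rho\bigl((u,b),(u',b')\bigr)=\max\bigl(\{d_B(b,b')\}\cup\{\kappa(b,z),\,\kappa(b',z):z\in u\sd u'\}\bigr).$$
This is a pseudometric. Indeed, given a third point $(u'',b'')$, a lamp $z\in u\sd u''$ lies in $u\sd u'$ or in $u'\sd u''$. In the first case $\kappa(b,z)$ and $\kappa(b',z)$ are bounded by the first of the two distances, and $\kappa(b'',z)\le\kappa(b',z)+d_B(b',b'')$. The second case is symmetric.

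Let $W$ be the metric space obtained from $(H\times B,\rho)$ by identifying points at distance zero. In particular,
\begin{equation}\label{e:switch}
(u,b)=(u\sd\{v(b)\},b)\quad\text{in }W.
\end{equation}
For each $(u,x)\in H\times V$ take a new point $[u,x]$ and attach it to $(u,x)\in W$ at distance $D$. Let $X_D$ be the finite set of these new points, and let $Y_D=X_D\sqcup W$. Explicitly, the metric $d$ of $Y_D$ equals $\rho$ on $W$, and
$$d([u,x],w)=D+\rho((u,x),w),\qquad d([u,x],[u',x'])=2D+\rho((u,x),(u',x'))$$
for $w\in W$ and $[u,x]\ne[u',x']$.

\begin{lemma}\label{l:nagata}
For every $n\ge0$ the space $X_D$ satisfies $\Nag(n,c)$ with $c=2+8C_0D/\log_2(n+2)$.
\end{lemma}

\begin{proof}
For $s\le2D$ the cover by singletons will do. Let $s>2D$ and put $\ell=\log_2(n+2)$. Let $k$ be the least number in $\{0,\dots,m\}$ with $2^k\ge4s/\ell$, and let $k=m$ if there is no such number.

Divide $V$ into \emph{cells} by fixing the coordinates $x_{k+1},\dots,x_m$. For $k=0$ the cells are singletons. For $k\ge1$ we have $2^k<8s/\ell$. So in both cases every cell $C$ satisfies $\diam C\le8C_0Ds/\ell$.

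A subset of $V$ of diameter less than $s$ meets at most $n+1$ cells. This is clear for $k=m$. For $k<m$, the $j$th coordinates of its points lie in a ball of radius $\lfloor s2^{-j}\rfloor$ in $Q$. So the number of cells it meets is at most
$$\prod_{j>k}4^{\lfloor s2^{-j}\rfloor}\le4^{s2^{-k}}\le\sqrt{n+2}<n+2.$$

For a cell $C$ let $C^+$ be the set of lamps $z$ such that $\kappa(x,z)<s$ for some $x\in C$. Put $[u,x]$ and $[u',x']$ in one class if $x,x'$ lie in the same cell $C$ and $u\sd u'\subset C^+$. These classes partition $X_D$. For two points of one class we have $\rho\le s+\diam C$, so the class has diameter at most $2D+s+\diam C\le cs$.

Finally, let $A\subset X_D$ have diameter less than $s$. Its projection to $V$ meets at most $n+1$ cells. If $[u,x],[u',x']\in A$ and $x,x'$ lie in one cell $C$, then $\kappa(x,z)<s$ for all $z\in u\sd u'$, so the two points are in one class. Hence $A$ meets at most $n+1$ classes.
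\end{proof}

\section{A map without good extensions}

Let $M$ be the space of signed measures on the finite group $H$, and let $\delta_u\in M$ be the unit mass at $u$. For $0\le k\le m$ and $\sigma\in Q^k$ consider the slice
$$V_\sigma=\{z\in V:(z_1,\dots,z_k)=\sigma\}.$$
For $k=0$ the only slice is $V$, and for $k=m$ the slices are singletons. Let $\pi_\sigma\nu$ be the image of $\nu\in M$ under the map $u\mapsto u\cap V_\sigma$. With $\|\cdot\|_{TV}$ denoting the total variation norm, put
$$\|\nu\|_k=N^{-k}\sum_{\sigma\in Q^k}\|\pi_\sigma\nu\|_{TV},\qquad\|\nu\|=D\sum_{k=0}^m2^k\|\nu\|_k.$$
Each $\|\cdot\|_k$ is an $\ell_1$-seminorm, invariant under the translations $\tau_u$, $u\in H$. Since $\|\cdot\|_0$ is a norm, $(M,\|\cdot\|)$ is isometric to a subspace of $\ell_1$. Let $Z=\{\nu\in M:\nu(H)=0\}$ and define
$$f:X_D\to Z,\qquad f([u,x])=\delta_u-\delta_\emptyset.$$

\begin{lemma}\label{l:lip}
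$\Lip f\le23$.
\end{lemma}

\begin{proof}
Take distinct points $[u,x]$ and $[u',x']$, at distance $2D+t$. The number $\|\delta_u-\delta_{u'}\|_k$ is twice the proportion of those $\sigma\in Q^k$ for which $V_\sigma$ meets $u\sd u'$. In particular it is at most $2$. So the term $k=0$ contributes at most $2D$ to $\|\delta_u-\delta_{u'}\|$, and the terms with $k\ge1$ and $2^k<2t/D$ contribute at most $8t$ in all.

Suppose that $k\ge1$ and $2^{-k}t\le D/2$. Every $z\in u\sd u'$ satisfies $\kappa(x,z)\le t$, whence $d_\Gamma(x_k,z_k)\le(D+1)/2$. Thus $z_k$ has at most $3\cdot2^{(D+1)/2}$ possible values out of $2^D$, and $\|\delta_u-\delta_{u'}\|_k\le10\cdot2^{-D/2}$. These terms contribute at most
$$D\cdot2^{m+1}\cdot10\cdot2^{-D/2}\le40D^22^{-D/2}\le43D.$$
Altogether $\|\delta_u-\delta_{u'}\|\le45D+8t\le23(2D+t)$.
\end{proof}

Suppose now that $F:Y_D\to Z$ is a $K$-Lipschitz extension of $f$. We average it over $H$: for $b\in B$ let
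$$\nu_b=\frac1{|H|}\sum_{u\in H}\tau_u\bigl(\delta_\emptyset+F(u,b)\bigr),\qquad P_b(z)=\nu_b(\{u\in H:z\in u\})\quad(z\in V).$$
The measure $\nu_b$ has total mass one. It need not be positive, and positivity will not be used.

\begin{lemma}\label{l:average}
For all $b,b'\in B$,
\begin{enumerate}
\item $\|\nu_b-\nu_{b'}\|\le Kd_B(b,b')$;
\item $P_b(v(b))=\frac12$;
\item $|V|^{-1}\sum_{z\in V}|P_b(z)|\le2K/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $d((u,b),(u,b'))=d_B(b,b')$ and the norm is translation invariant.

By \eqref{e:switch} we have $F(u\sd\{v(b)\},b)=F(u,b)$. Hence $\nu_b$ is invariant under $\tau_{\{v(b)\}}$. This translation interchanges the set $\{u:v(b)\in u\}$ and its complement, which proves the second claim.

The distance from $(u,b)$ to $[u,v(b)]$ is at most $D+2^{m-1}\le2D$, and $\tau_u(\delta_\emptyset+F([u,v(b)]))=\delta_\emptyset$. So $\|\nu_b-\delta_\emptyset\|\le2DK$. Therefore
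\[|V|^{-1}\sum_{z\in V}|P_b(z)|\le\|\nu_b-\delta_\emptyset\|_m\le\frac{2DK}{D\,2^m}\le\frac{2K}D.\qedhere\]
\end{proof}

The space $B$ is a finite union of products of edges. We identify each of them with $[0,1]^m$ and denote by $\partial_j\nu$ the partial derivatives of the map $b\mapsto\nu_b$. The next lemma shows that the losses at the different scales add up.

\begin{lemma}\label{l:add}
Almost everywhere on $B$,
$$\sum_{k=0}^{m-1}\|\partial_{k+1}\nu\|_k\le\frac{2K}D.$$
\end{lemma}

\begin{proof}
By Rademacher's theorem the map $b\mapsto\nu_b$ is differentiable almost everywhere. For any signs $\e_1,\dots,\e_m$, motion in the direction $(\e_j2^{-j})_{j=1}^m$ has unit speed in the metric $d_B$. So at a point of differentiability Lemma~\ref{l:average}(1) gives
$$D\sum_{k=0}^{m-1}2^k\Bigl\|\sum_{j=1}^m\e_j2^{-j}\partial_j\nu\Bigr\|_k\le K.$$
Average this over all choices of signs. In the $k$th term, average first over the signs other than $\e_{k+1}$. By convexity, the mean value of the $k$th seminorm is at least $2^{-k-1}\|\partial_{k+1}\nu\|_k$, and the claim follows.
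\end{proof}

\begin{theorem}\label{t:lower}
Every extension $F:Y_D\to Z$ of $f$ satisfies $\Lip F\ge D/(4C_0+12)$.
\end{theorem}

\begin{proof}
Let $K=\Lip F<\infty$. Take a random point $b\in B$ with independent coordinates, and an independent uniform $\sigma\in Q^k$. For $0\le k\le m$ put
$$a_k=\E\,P_b\bigl(\sigma,v(b_{k+1}),\dots,v(b_m)\bigr).$$
By Lemma~\ref{l:average}, $a_0=\frac12$ and $a_m\le2K/D$.

Fix $k<m$. Let $b'$ be obtained from $b$ by replacing $b_{k+1}$ with an independent copy. The vertex $v(b'_{k+1})$ is uniform and independent of $b$ and $\sigma$. The pairs $(b,b')$ and $(b',b)$ have the same distribution. Hence
$$a_{k+1}=\E\,P_b\bigl(\sigma,v(b'_{k+1}),v(b_{k+2}),\dots,v(b_m)\bigr)=\E\,P_{b'}\bigl(\sigma,v(b_{k+1}),v(b_{k+2}),\dots,v(b_m)\bigr).$$
Thus $a_k-a_{k+1}=\E\,(P_b(z)-P_{b'}(z))$, where $z=(\sigma,v(b_{k+1}),\dots,v(b_m))$.

Since $z\in V_\sigma$, we have $|P_b(z)-P_{b'}(z)|\le\|\pi_\sigma(\nu_b-\nu_{b'})\|_{TV}$. Average over $\sigma$, and apply Lemma~\ref{l:poincare} in the coordinate $k+1$ with the other coordinates fixed. This yields
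$$a_k-a_{k+1}\le\E\|\nu_b-\nu_{b'}\|_k\le(C_0+2)\,\E\|\partial_{k+1}\nu\|_k.$$
Summing over $k$ and using Lemma~\ref{l:add}, we obtain
$$\frac12-\frac{2K}D\le a_0-a_m\le(C_0+2)\frac{2K}D,$$
which is the required inequality.
\end{proof}

\section{Regular operators extending Lipschitz (pseudo)metrics}

Let $X$ be a closed subset of a metric space $(Y,d)$. A pseudometric $p$ on $X$ or on $Y$ is \emph{Lipschitz} if the number $\|p\|_d=\inf\{L\ge0:p\le Ld\}$ is finite. We consider three constants of the pair $(Y,X)$, each being the infimum of the numbers $K$ with the indicated property.
\begin{itemize}
\item $e(Y,X)$: every $1$-Lipschitz map from $X$ to a Banach space has a $K$-Lipschitz extension to $Y$.
\item $\lambda(Y,X)$: there is a linear extension operator $E:\Lip(X)\to\Lip(Y)$ for real functions with $\Lip(Eg)\le K\Lip(g)$.
\item $\mu(Y,X)$: there is a linear operator $T$, defined on the span of the Lipschitz pseudometrics on $X$, which sends each such pseudometric $p$ to a pseudometric on $Y$ extending $p$, with $\|T(p)\|_d\le K\|p\|_d$.
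\end{itemize}
Denote by $e(n,c)$, $\lambda(n,c)$ and $\mu(n,c)$ their suprema over all pairs in which $X$ satisfies $\Nag(n,c)$. We can now state the main result.

\begin{theorem}\label{t:main}
There are absolute constants $0<\alpha<\beta$ such that for all $n\ge0$ and $c\ge3$ each of the numbers $e(n,c)$, $\lambda(n,c)$, $\mu(n,c)$ lies between
$$\alpha\,c\log(n+2)\quad\text{and}\quad\beta\,c\log(n+2).$$
The upper bounds for $\lambda$ and $\mu$ are attained by regular operators. The lower bounds are attained on pairs with $X$ finite and $Y$ compact, and the lower bound for $e$ is attained by a map into a finite-dimensional subspace of $\ell_1$.
\end{theorem}

For functions the upper bound is Basso's theorem. To cover pseudometrics as well, we turn the partition of unity of \cite{JLS,Bas} into a random retraction. We use the random choice of scale from \cite{LN} and a variant of the Kleinberg--Tardos coupling \cite{KT}.

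\begin{lemma}\label{l:upper}
Let $X\subset Y$ be closed and nonempty and satisfy $\Nag(n,c)$, where $c\ge1$. Put $q=\lceil\log_2(n+2)\rceil$. There is a random retraction $r:Y\to X$ such that each $r(y)$ takes finitely many values and
$$\E\,d(r(y),r(y'))\le726\,cq\,d(y,y')\qquad(y,y'\in Y).$$
\end{lemma}

\begin{proof}
For $k\in\IZ$ let $\U_k$ be a cover given by the Nagata condition at $s=2^{k+3}$, and choose a point $a_U$ in each of its members $U$. Take independent random variables: $\theta$, uniform on $[0,1)$, and standard exponential variables $\eta_{k,U}$ for $k\in\IZ$, $U\in\U_k$.

Let $r$ be the identity on $X$. For $y\notin X$ put $t=d(y,X)$ and $k=k(y)=\lfloor\log_2t+\theta\rfloor+1$, so that $t<2^k<4t$. Assign to $U\in\U_k$ the weight
$$w_U(y)=\bigl(2^{k+1}-d(y,U)\bigr)_+^q.$$
At most $n+1$ of these weights are positive, and one of them is at least $2^{kq}$. Let $r(y)=a_U$, where $U$ minimizes $\eta_{k,U}/w_U(y)$. Then $d(y,r(y))\le2^{k+1}+c2^{k+3}\le40ct$.

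Let $h=d(y,y')$ and $t=d(y,X)\le t'=d(y',X)$. If $h\ge t'/2$, then $d(r(y),r(y'))\le h+80ct'\le161ch$. So assume that $h<t'/2$. Then $h<t$ and $t'<2t$, whence $d(r(y),r(y'))\le121ct$. The probability that $k(y)\ne k(y')$ is at most $\log_2(t'/t)\le2h/t$.

Condition on a value of $\theta$ for which $k(y)=k(y')=k$. Let $w_U^-$ and $w_U^+$ be the smaller and the larger of $w_U(y)$ and $w_U(y')$, and put $S=\sum_Uw_U^+\ge2^{kq}$. With probability at least $w_U^-/S$ we have $\eta_{k,U}/w_U^-<\eta_{k,U'}/w_{U'}^+$ for all $U'\ne U$, and then both points choose $U$. So the probability that they choose different sets is at most
$$\frac1S\sum_U(w_U^+-w_U^-)\le\frac{qh}S\sum_{w_U^+>0}(w_U^+)^{1-1/q}\le qh\Bigl(\frac{2n+2}S\Bigr)^{1/q}\le\frac{4qh}t,$$
by H\"older's inequality. Consequently $\E\,d(r(y),r(y'))\le121c(2+4q)h\le726cqh$.
\end{proof}

The next lemma carries lower bounds from functions over to pseudometrics. A passage in this direction was used in \cite{RZ}.

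\begin{lemma}\label{l:point}
Let $Y$ be bounded, with more than one point, and let $X\subset Y$ be closed and nonempty. Add a point $*$ at distance $R=2\diam Y$ from every point of $Y$, and put $X'=X\cup\{*\}$, $Y'=Y\cup\{*\}$. Then $\lambda(Y,X)\le3\mu(Y',X')$. If $X$ satisfies $\Nag(n,c)$ with $c\ge1$, then so does $X'$.
\end{lemma}

\begin{proof}
Let $T$ be an operator as in the definition of $\mu(Y',X')$, with constant $K$. Fix $x_0\in X$. It is enough to extend linearly those functions $g\in\Lip(X)$ that vanish at $x_0$. For such $g$ define a symmetric function $\hat g$ on $X'\times X'$ by $\hat g(x,*)=g(x)$ for $x\in X$, and $\hat g=0$ at all other pairs. Write $d_0$ for the metric of $X'$.

If $\Lip g\le1$, then $|g|\le R/2$, so $d_0+\hat g$ is a metric on $X'$ not exceeding $2d_0$. In particular $T(\hat g)$ is defined. The formula $Eg(y)=T(\hat g)(y,*)$ gives a linear extension operator. For $\Lip g\le1$ the triangle inequalities for $T(d_0+\hat g)$ and $T(d_0)$ imply
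$$|Eg(y)-Eg(y')|\le T(d_0+\hat g)(y,y')+T(d_0)(y,y')\le3Kd(y,y').$$

For the last claim, add the singleton $\{*\}$ to the given cover if $s\le R$, and use the cover $\{X'\}$ if $s>R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $r$ be the retraction from Lemma~\ref{l:upper}. The formulas
$$Eg(y)=\E\,g(r(y)),\qquad T(p)(y,y')=\E\,p(r(y),r(y'))$$
are finite convex combinations. They define regular extension operators, and the first one also applies to Banach-valued maps. The operator $T$ preserves pseudometrics. So Lemma~\ref{l:upper} gives all three upper bounds.

For the lower bounds put $D_0=(c-2)\log_2(n+2)/(8C_0)$. Since $c\ge3$, we have $D_0\ge c\log_2(n+2)/(24C_0)$. If $D_0<3$, it suffices to note that all three constants equal $1$ for a two-point space $X=Y$.

If $D_0\ge3$, choose an even $N\ge4$ such that $D=\log_2N$ lies in $[D_0-1,D_0]$. By Lemma~\ref{l:nagata}, $X_D$ satisfies $\Nag(n,c)$. By Lemma~\ref{l:lip} and Theorem~\ref{t:lower},
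$$e(Y_D,X_D)\ge\frac D{23(4C_0+12)}.$$
The same bound holds for $\lambda(Y_D,X_D)$. Indeed, let $E$ be a linear extension operator with constant $K$. As $Z$ is finite-dimensional, the equalities $z^*(F(y))=E(z^*\circ f)(y)$, $z^*\in Z^*$, define an extension $F:Y_D\to Z$ of $f$ with $\Lip F\le23K$. Finally, Lemma~\ref{l:point} gives the bound for $\mu(n,c)$.
\end{proof}

\begin{remark}
If $X$ contains two distinct points $a,b$, the operator $T$ can be modified so as to preserve metrics. As in \cite{Ba2}, put $\tilde d(y,y')=\min\{d(y,y'),d(y,X)+d(y',X)\}$ and replace $T(p)$ by $T(p)+\frac{p(a,b)}{d(a,b)}\tilde d$. The new operator is linear and positive, and its constant is larger by at most $1$. The proof of Lemma~\ref{l:point} applies $T$ only to metrics. So $c\log(n+2)$ is also the optimal order for linear operators extending Lipschitz metrics.
\end{remark}

\section{A compact pair on which pseudometrics do not extend linearly}

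The symmetric square $SP^2(X)$ of a compact Hausdorff space $X$ is the quotient of $X\times X$ by the exchange of coordinates. We write its points as $\{x,x'\}$ and identify $x\in X$ with $\{x,x\}$. The formula $Eg(\{x,x'\})=\frac12(g(x)+g(x'))$ defines a regular extension operator $C(X)\to C(SP^2(X))$.

\begin{theorem}\label{t:beta}
Let $X$ be a compact Hausdorff space that maps continuously onto $\beta\IN$, and let $Y=SP^2(X)$. There is no bounded linear extension operator $T:C(X\times X)\to C(Y\times Y)$ that preserves pseudometrics.
\end{theorem}

We need a version of Rosenthal's lemma \cite{Ro} for measures indexed by quadruples. Let $[I]^4$ denote the family of four-element subsets of $I$.

\begin{lemma}\label{l:rosenthal}
Let $\mu_s$, $s\in[\IN]^4$, be uniformly bounded nonnegative finitely additive measures on the subsets of $\IN$. For every $\e>0$ there is an infinite set $I\subset\IN$ such that $\mu_s(I\setminus s)<\e$ for all $s\in[I]^4$.
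\end{lemma}

\begin{proof}
We first choose $I_0=\{n_1<n_2<\cdots\}$ so that $\mu_s(\{n_i\})<\e2^{-i}$ whenever $s\in[I_0]^4$ and $n_i\notin s$. Suppose we have $n_1,\dots,n_{i-1}$ and an infinite set $L$ of larger numbers, from which all later terms will be taken.

For each $t\subset\{n_1,\dots,n_{i-1}\}$ with $|t|\le4$, consider the sets $\{n\}\cup t'\subset L$ with $|t'|=4-|t|$ and $n$ smaller than all elements of $t'$. Call such a set bad if $\mu_{t\cup t'}(\{n\})\ge\e2^{-i}$. There is no infinite subset of $L$ in which all these sets are bad, since the measures are uniformly bounded. By Ramsey's theorem, some infinite $L'\subset L$ contains no bad set for any $t$. Put $n_i=\min L'$ and continue with $L'\setminus\{n_i\}$.

The measures $\mu'_s(A)=\mu_s(A)-\sum_{n\in A}\mu_s(\{n\})$ are nonnegative and vanish on finite sets. Take an uncountable almost disjoint family of infinite subsets of $I_0$. Each $\mu'_s$ is positive on at most countably many of its members. So some member $I$ is null for all $\mu'_s$, and this set has the required property.
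\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:beta}]
Assume that $T$ exists. Let $\phi:X\to\beta\IN$ be a continuous surjection and choose $x_n\in\phi^{-1}(n)$. For $A\subset\IN$ let $\chi_A$ be the indicator of the clopen set $\phi^{-1}(\bar A)$. Then $p_A(x,x')=(\chi_A(x)-\chi_A(x'))^2$ is a continuous pseudometric on $X$.

For $s=\{n_1<n_2<n_3<n_4\}$ consider the functional
$$\gamma_s(p)=T(p)\bigl(\{x_{n_1},x_{n_2}\},\{x_{n_3},x_{n_4}\}\bigr).$$
It is a signed measure on $X\times X$ of norm at most $\|T\|$. Put $\mu_s(A)=\int(\chi_A(x)+\chi_A(x'))\,d|\gamma_s|(x,x')$. Then
\begin{equation}\label{e:local}
|\gamma_s(p_A)-\gamma_s(p_{A\cap s})|\le\mu_s(A\setminus s).
\end{equation}

Let $\e=1/100$ and take $I$ from Lemma~\ref{l:rosenthal}. For $J\subset\{1,2,3,4\}$ write $s_J=\{n_j:j\in J\}$. By Ramsey's theorem we may shrink $I$ so that, for each $J$, the numbers $\gamma_s(p_{s_J})$, $s\in[I]^4$, differ by less than $\e$. Fix one $s^0\in[I]^4$ and put $g_J=\gamma_{s^0}(p_{s^0_J})$.

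Split $I$ into infinite sets $A$ and $A'$. Let $w$ and $z$ be cluster points of the sequences $(x_n)_{n\in A}$ and $(x_n)_{n\in A'}$. Put $y_0=\{z,z\}$, $y_1=\{z,w\}$, $y_2=\{w,w\}$ and $t_{ij}=T(p_A)(y_i,y_j)$. Since $T(p_A)$ is a pseudometric extending $p_A$, we have $t_{ii}=0$, $t_{ij}=t_{ji}$ and
\begin{equation}\label{e:triangle}
t_{01}+t_{12}\ge t_{02}=1.
\end{equation}

Given $J$, let $i=|J\cap\{1,2\}|$ and $j=|J\cap\{3,4\}|$. Choose $s\in[I]^4$ with $A\cap s=s_J$, taking the corresponding points $x_n$ close to $w$ for $n\in s_J$ and close to $z$ for $n\in s\setminus s_J$. By the continuity of $T(p_A)$ we can arrange that $|\gamma_s(p_A)-t_{ij}|<\e$. Together with \eqref{e:local} this gives
\begin{equation}\label{e:type}
|g_J-t_{ij}|<3\e.
\end{equation}

Expanding the squares in the definition of $p_{s^0_J}$ and applying the linear functional $\gamma_{s^0}$, we get
$$g_{1234}=\sum_{k<l}g_{kl}-2\sum_kg_k,\qquad g_{123}=g_{12}+g_{13}+g_{23}-g_1-g_2-g_3.$$
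By \eqref{e:type}, the first identity yields $|2-8t_{01}|<45\e$, and the second yields $|t_{12}-1+3t_{01}|<21\e$. Therefore
$$t_{01}+t_{12}<1-2t_{01}+21\e<\tfrac12+33\e<1,$$
which contradicts \eqref{e:triangle}.
\end{proof}

\begin{remark}
The squeezed join of \cite{Ba2} connects two points $x,x'$ by two different segments, one for each order of the pair. Theorem~\ref{t:beta} shows that in general the order cannot be forgotten, not even at the midpoints.
\end{remark}

\end{document}
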